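\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\ensuremath{\mathcal{H}}}
\newcommand{\del}{\partial}
\newcommand{\SL}{\mathrm{SL}(2,\R)}

\title{$\HH$--Holomorphic Open Books\\ from Subharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of von Bergmann and Abbas
  that an open book supporting a contact structure on a closed
  3--manifold can be made $\HH$--holomorphic. We build the contact form
  from a function that is strictly subharmonic on every page, and read
  off the almost complex structure from the pages. No implicit function
  theorem, intersection theory or compactness theorem for holomorphic
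  curves is needed. The conclusion is also stronger: in every genus the
  pages lift to $J$--holomorphic curves in the symplectization of a
  nondegenerate contact form, with no harmonic correction.
\end{abstract}

\section{Introduction}

Let $Z$ be a closed connected oriented 3--manifold and $\alpha$ a
positive contact form on $Z$, with Reeb vector field $R$ and contact
planes $F=\ker\alpha$. Write $\pi_F:TZ\to F$ for the projection along
$R$. A complex structure $J$ on $F$ is {\em compatible} if
$d\alpha(X,JX)>0$ for all nonzero $X\in F$. The form $\alpha$ is {\em
  nondegenerate} if no closed Reeb orbit, simple or multiply covered,
has $1$ as an eigenvalue of its linearized return map.

\begin{definition}[$\HH$--Holomorphic Maps]
  A map $v$ from a punctured Riemann surface $(\dot\Sigma,j)$ to $Z$ is
  {\em $\HH$--holomorphic} if
  \begin{equation}\label{eq:CR}
    \pi_F\,dv\circ j=J\,\pi_F\,dv
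  \end{equation}
  and the 1--form $v^\ast\alpha\circ j$ is closed and has integral zero
  over a small loop around each puncture.
\end{definition}

The last two conditions certainly hold if $v^\ast\alpha\circ j=da$ for a
function $a$. Together with (\ref{eq:CR}), this equation says that
$(a,v)$ is a $J$--holomorphic map into the symplectization $\R\times Z$,
where $J$ is extended by $J\del_a=R$.

The weaker equation goes back to Hofer \cite{hofer} and to Abbas,
Cieliebak and Hofer \cite{ach}. Wendl \cite{wendl_ob} showed that a
planar open book supporting a contact structure can be made
$J$--holomorphic. For pages of arbitrary genus, von Bergmann
\cite[Theorem 5.1]{bergmann} and, independently, Abbas \cite{abbas}
showed that it can be made $\HH$--holomorphic. All three proofs start
from holomorphic pages for a confoliation and follow them by an implicit
function theorem as the confoliation is perturbed to a contact
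structure. To obtain a full circle of pages, \cite{wendl_ob} uses
positivity of intersections, \cite{bergmann} uses intersection theory
and a compactness theorem for $\HH$--holomorphic maps, and \cite{abbas}
proves compactness by means of the Beltrami equation.

In Theorem \ref{thm:open_book} we prove von Bergmann's statement by a
direct construction, and with $v^\ast\alpha\circ j$ exact. The theorem
leaves us free to choose $\alpha$ and $J$, so we fix the curves first
and then choose $\alpha$ and $J$ to fit them. The general results of
\cite{bergmann} on moduli spaces of embedded maps are neither used nor
reproved here.

Our conventions are as follows. An {\em open book} is a nonempty link
$B\subset Z$ together with a fibration $\theta:Z\setminus B\to\R/2\pi\Z$
that is the angular coordinate of the disk in a tubular neighborhood
$B\times D^2$. The {\em pages} $P_\tau=\theta^{-1}(\tau)$ are cooriented
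by $d\theta$, and $B$ is oriented as their boundary. They are connected,
since $Z$ is connected and $\theta$ has degree one on a meridian. The
open book {\em supports} a contact structure if this structure has a
positive contact form $\alpha$ with $d\alpha>0$ on the pages and
$\alpha>0$ on $B$. Like the earlier proofs, we use the following
uniqueness statement, combined here with Gray's stability theorem.

\begin{theorem}[\cite{giroux}, see also \cite{etnyre}]\label{thm:giroux}
  If two positive cooriented contact structures on $Z$ are supported by
  the same open book, then a diffeomorphism isotopic to the identity
  carries one to the other.
\end{theorem}

We also need the vocabulary of \cite{bergmann} for the behavior at the
punctures. Suppose that in conformal coordinates
$(s,t)\in[0,\infty)\times\R/\Z$ the map $v$ converges to a closed orbit
$\gamma$ of period $T$. The asymptotic operator acts on sections of
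$\gamma^\ast F$ by
\[
  A_\infty\eta=-J(\nabla_t\eta-T\nabla_\eta R),
\]
where $\nabla$ is any torsion--free connection. The transverse approach
is {\em maximal} if the displacement of $v$ transverse to $\gamma$ is
$e^{\lambda s}(\eta(t)+o(1))$, where $\lambda$ is the largest negative
eigenvalue of $A_\infty$, $\eta$ is an eigenvector for $\lambda$, and
$-\lambda<2\pi$.

\begin{definition}
  An embedded $\HH$--holomorphic map is {\em nicely embedded} if it has
  Fredholm index $1$, its transverse approach is maximal at every
  puncture, and it extends to an embedding of the radial
  compactification of $\dot\Sigma$.
\end{definition}

If $\dot\Sigma$ has genus $g$ and its punctures are positive, with
nondegenerate asymptotic orbits $\gamma_1,\dots,\gamma_n$, the index is
\begin{equation}\label{eq:index}
  \operatorname{ind}(v)=\Big(-\chi(\dot\Sigma)+2c_1(v^\ast F)
  +\sum_{i=1}^n\mu_{CZ}(\gamma_i)\Big)+2g-1 .
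\end{equation}
The relative Chern number and the Conley--Zehnder indices refer to the
same trivializations of $F$ along the orbits. The bracket is the usual
index of a curve in the symplectization \cite[(1.1)]{wendl_at}. Harmonic
1--forms contribute $2g$ further parameters, and forgetting the
$\R$--component removes one.

The proof has three parts. In Section \ref{sec:sub} we put complex
structures $j$ on the pages and find a function $a$ that is strictly
subharmonic on each of them. In Section \ref{sec:form} we extend
$-da\circ j$ from the pages to a nondegenerate contact form. This only
requires adjusting the coefficient of $d\theta$, which the pages do not
see. In Section \ref{sec:open_book} we define $J$ by projecting $j$ along
the Reeb field. Both holomorphic curve equations then hold by
definition.

The ingredients have earlier sources. Adding a large multiple of
$d\theta$ is the construction of Thurston and Winkelnkemper \cite{tw}.
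Fiberwise $J$--convex functions, patched over the base, are used by
Lisi, Van Horn-Morris and Wendl \cite[Proposition 2.25]{lvw} to construct
almost Stein structures on Lefschetz fibrations. Lifting a curve to a
symplectization by means of a potential is a standard device, see for
instance \cite{gz}. The model at the binding and the index computation
follow \cite{wendl_ob} and \cite[Section 2.1]{abbas}, and Lemma
\ref{lem:nondeg} is a Kupka--Smale argument in the manner of Robinson
\cite{robinson}. What we add is the observation that these devices
together make all pages holomorphic for a contact form, so that there is
nothing left to deform.

\section{Subharmonic Functions on the Pages}\label{sec:sub}

Fix an open book $(B,\theta)$ and let $V=\ker d\theta$ be the bundle of
tangent planes to the pages. On each component of a closed tubular
neighborhood $N$ of $B$ we use coordinates
\[
  (t,z)\in\R/\Z\times\{|z|\le1\},\qquad z=x+iy=e^{-s+i\theta},
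\]
with $\del_t$ orienting $B$. Then $ds\wedge dt$ orients the pages and
$d\theta\wedge ds\wedge dt$ orients $Z$. We set $s=\infty$ on $B$ and
$s=0$ outside $N$, and write
\[
  K=\{s\le2\},\qquad U=\{s\ge3\}.
\]
Thus $K$ is a compact subset of $Z\setminus B$, and $U$ is a closed
neighborhood of $B$.

Choose any metric on $V$ that equals $ds^2+dt^2$ over $N\setminus B$. Let
$\sigma$ be its area form and $j$ the positive rotation by a right
angle. Since $j\del_s=\del_t$ on the ends, each page is a closed Riemann
surface with finitely many punctures. For a function $u$ on $Z\setminus
B$, let $\Delta u$ denote the Laplacian along the pages, so that on each
page
\[
  d(-du\circ j)=(\Delta u)\,\sigma .
\]
Finally, fix a smooth function $f:\R\to[0,1)$ with $f(s)=0$ for $s\le0$,
$f'(s)>0$ for $s>0$, and $f(s)=1-e^{-2s}$ for $s\ge1$.

\begin{lemma}\label{lem:potential}
  There is a smooth function $a:Z\setminus B\to\R$ with $\Delta a>0$
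  everywhere and $a=\int_0^sf$ on $\{2\le s<\infty\}$.
\end{lemma}

\begin{proof}
  We first find a function $u$ on $Z\setminus B$ with $\Delta u>0$ on
  $K$. Fix a page $P_\tau$. Take a Morse function on the closed surface
  obtained by filling in its punctures, and move the finitely many
  critical points into $\{s>2\}$ by a diffeomorphism. This gives a
  function $w$ on $P_\tau$ without critical points in the compact set
  $P_\tau\cap K$. For a large constant $C$ we have
  \[
    \Delta e^{Cw}=Ce^{Cw}\big(C|dw|^2+\Delta w\big)>0
    \qquad\text{on }P_\tau\cap K.
  \]
  Extend $e^{Cw}$ to a smooth function $u_\tau$ on $Z\setminus B$. As $K$
  is compact, $\Delta u_\tau>0$ holds on $K\cap\theta^{-1}(I_\tau)$ for
  some open interval $I_\tau\ni\tau$. Cover the circle by finitely many
  intervals $I_{\tau_i}$, choose a subordinate partition of unity
  $\rho_i$, and put $u=\sum\rho_i(\theta)u_{\tau_i}$. The coefficients
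  are constant on pages, so $\Delta u=\sum\rho_i(\theta)\Delta
  u_{\tau_i}>0$ on $K$.

  Now let $q(s)$ be a cutoff function equal to $1$ for $s\le1$ and to $0$
  for $s\ge2$, and set
  \[
    a=\int_0^sf+\varepsilon\,q(s)u,\qquad\text{so that}\qquad
    \Delta a=f'(s)+\varepsilon\,\Delta(qu).
  \]
  For every $\varepsilon>0$ this is positive where $s\le1$ and where
  $s\ge2$. On the compact set $\{1\le s\le2\}$ we have $f'>0$, so it is
  positive there too once $\varepsilon$ is small.
\end{proof}

\section{The Contact Form}\label{sec:form}

With $a$ as in Lemma \ref{lem:potential}, we look for a contact form
$\alpha$ on $Z$ satisfying
\begin{align}
  \alpha|_V&=-da\circ j&&\text{on }Z\setminus B,\label{eq:pages}\\
  \alpha&=(1-|z|^2)\,dt+x\,dy-y\,dx&&\text{on }U.\label{eq:model}
\end{align}
Any such form has $d\alpha|_V=(\Delta a)\sigma>0$ and
$\alpha(\del_t)=1$ on $B$, so its kernel is supported by the open book.
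Its Reeb field is transverse to the pages, and on $U$ we have
\begin{equation}\label{eq:reeb}
  d\alpha=d|z|^2\wedge(d\theta-dt),\qquad R=\del_t+\del_\theta,
\end{equation}
where $\del_\theta=x\del_y-y\del_x$. For the rest of the paper we fix a
vector field $W$ on $Z\setminus B$ with $d\theta(W)=1$ and
$W=\del_\theta$ on $N\setminus B$.

\begin{lemma}\label{lem:form}
  There is a positive contact form satisfying (\ref{eq:pages}) and
  (\ref{eq:model}).
\end{lemma}

\begin{proof}
  Extend $-da\circ j$ from $V$ to a 1--form $\beta$ on $Z\setminus B$ by
  $\beta(W)=0$. Then $d\theta\wedge d\beta>0$, and $\beta=f(s)\,dt$ for
  $s\ge2$. Choose $C\ge1$ so large that
  \[
    \beta\wedge d\beta+C\,d\theta\wedge d\beta>0\qquad\text{on }K.
  \]
  Let $b(s)$ be a smooth positive nonincreasing function with $b=C$ for
  $s\le2$ and $b=e^{-2s}$ for $s\ge3$, and put
  \[
    \alpha=\beta+b(s)\,d\theta .
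  \]
  This form satisfies (\ref{eq:pages}). On $U\setminus B$ it is given by
  (\ref{eq:model}), so it extends smoothly over $B$. It is a positive
  contact form on $K$ by the choice of $C$. For $2\le s<\infty$ we have
  \[
    \alpha\wedge d\alpha=(bf'-fb')\,d\theta\wedge ds\wedge dt>0,
  \]
  and along $B$ we have $\alpha\wedge d\alpha=2\,dt\wedge dx\wedge dy>0$.
\end{proof}

The usual way to achieve nondegeneracy is to multiply $\alpha$ by a
generic function. That would destroy (\ref{eq:pages}), so we add a
generic multiple of $d\theta$ instead.

\begin{lemma}\label{lem:nondeg}
  The contact form in Lemma \ref{lem:form} can be chosen nondegenerate.
\end{lemma}

\begin{proof}
  Let $\mathcal X$ be the Fr\'echet space of smooth functions on $Z$ that
  vanish on $U$. Let $\mathcal O\subset\mathcal X$ be the open
  neighborhood of $0$ on which $\alpha_h=\alpha+h\,d\theta$ is a positive
  contact form. Every $\alpha_h$ satisfies (\ref{eq:pages}) and
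  (\ref{eq:model}).

  By (\ref{eq:reeb}) the Reeb flow preserves $U$ and acts there by
  $(t,z)\mapsto(t+T,e^{iT}z)$. Since $e^{ik}\ne1$ for all integers
  $k\ne0$, the only closed orbits in $U$ are the components of $B$ and
  their covers, and these are nondegenerate. The other closed orbits of
  $\alpha_h$ correspond to periodic points of the first return map
  $\psi_h$ of $Q=P_0\setminus U$. This map preserves the area form
  $\omega=d\alpha|_Q$, which does not depend on $h$.

  Fix $k\ge1$ and a root of unity $\zeta$. Call $(h,p)\in\mathcal O\times
  Q$ {\em bad} if $p$ has minimal period $k$ under $\psi_h$ and $\zeta$
  is an eigenvalue of $d\psi_h^k(p)$. We claim that every bad pair
  $(h_0,p_0)$ has a neighborhood in which the bad pairs project to a
  nowhere dense subset of $\mathcal O$. The lemma follows from this.
  Indeed, $\mathcal O\times Q$ is second countable and there are
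  countably many choices of $(k,\zeta)$, so by Baire's theorem some $h$
  belongs to no bad pair for any $(k,\zeta)$. Then $\alpha_h$ is
  nondegenerate.

  To prove the claim, choose a Darboux disk $D\subset Q$ centered at
  $p_0$ and disjoint from $\psi_{h_0}^i(D)$ for $0<i<k$. The Reeb flow
  lines of $\alpha_{h_0}$, parametrized by $\theta$, identify
  $Z\setminus(U\cup P_0)$ with $Q\times(0,2\pi)$ and $d\alpha_{h_0}$ with
  $\omega$. Fix a bump function $\rho$ on $(0,2\pi)$ with integral $1$.
  For $H$ compactly supported in $D$ we get an element $\rho
  H=\rho(\theta)H(p)$ of $\mathcal X$, and
  \[
    d\alpha_{h_0+\rho H}=\omega+\rho\,dH\wedge d\theta .
  \]
  The kernel of this form is spanned by $\del_\theta+\rho X_H$, where
  $\iota_{X_H}\omega=dH$. Writing $\phi_H$ for the time--one map of
  $X_H$, we obtain $\psi_{h_0+\rho H}=\psi_{h_0}\circ\phi_H$. By the
  choice of $D$,
  \begin{equation}\label{eq:iterate}
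    \psi_{h_0+\rho H}^k=\psi_{h_0}^k\circ\phi_H\qquad\text{on }D.
  \end{equation}

  Let $H$ range over the polynomials of degree at most two without
  constant term, multiplied by a fixed cutoff function equal to $1$ near
  $p_0$. The functions $\rho H$ form a 5--dimensional subspace
  $E\subset\mathcal X$. Near $p_0$ the fields $X_H$ are the Lie algebra
  of the group of area preserving affine maps. Hence
  $H\mapsto(\phi_H(p_0),d\phi_H(p_0))$ is a local diffeomorphism to
  $\R^2\times\SL$ at $H=0$. For $(h,p)$ near $(h_0,p_0)$ define, in the
  Darboux coordinates,
  \[
    \Phi(h,p)=\big(\psi_h^k(p)-p,\ d\psi_h^k(p)\big)\in\R^2\times\SL .
  \]
  By (\ref{eq:iterate}) the derivative of $\Phi$ in the directions $E$ is
  an isomorphism at $(h_0,p_0)$. By continuity it is an isomorphism on an
  open neighborhood $\mathcal O'\times D'$ of this point.

  The bad pairs in this neighborhood are mapped by $\Phi$ into
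  \[
    S=\{0\}\times\{M\in\SL:\operatorname{tr}M=\zeta+\zeta^{-1}\}.
  \]
  The only critical points of the trace on $\SL$ are $\pm\mathrm{Id}$, so
  $S$ is a finite union of submanifolds of codimension at least $3$. For
  each $h\in\mathcal O'$ the map $(e,p)\mapsto\Phi(h+e,p)$ is a
  submersion on a neighborhood of $\{0\}\times D'$ in the
  7--dimensional manifold $E\times D'$. The preimage of $S$ therefore has
  dimension at most $4$, and its projection to $E$ has measure zero.
  Thus there are arbitrarily small $e\in E$ for which $\Phi(h+e,D')$
  misses $S$. If $D''\subset D'$ is a compact disk around $p_0$, the set
  of $h\in\mathcal O'$ for which $\Phi(h,D'')$ meets $S$ is closed in
  $\mathcal O'$, and we have just shown that it has no interior. So
  $\mathcal O'\times D''$ is the required neighborhood.
\end{proof}

\section{$\HH$--Holomorphic Open Book Decompositions}
\label{sec:open_book}

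It remains to define $J$ and to inspect the ends of the pages. As usual,
an $S^1$--family of maps means a family that closes up after a
biholomorphic reparametrization of the domain, here by the monodromy.

\begin{theorem}\label{thm:open_book}
  Let $\xi$ be a positive cooriented contact structure on a closed
  3--manifold $Z$, supported by an open book $(B,\theta)$. After an
  isotopy of the open book, there are a nondegenerate contact form
  $\alpha$ with $\ker\alpha=\xi$ and a compatible complex structure $J$
  on $\xi$ for which the pages are parametrized by a smooth
  $S^1$--family of nicely embedded $\HH$--holomorphic maps
  $v_\tau:(\dot\Sigma,j_\tau)\to Z$.

  Moreover, each $v_\tau^\ast\alpha\circ j_\tau$ is exact, and the
  $v_\tau$ lift to a smooth family of finite energy $J$--holomorphic
  curves in $\R\times Z$.
\end{theorem}

\begin{proof}
  We may assume that $Z$ is connected. Take $\alpha$ from Lemma
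  \ref{lem:nondeg} and let $F=\ker\alpha$. The open book supports both
  $F$ and $\xi$, so by Theorem \ref{thm:giroux} a diffeomorphism
  isotopic to the identity carries $F$ to $\xi$. It therefore suffices
  to construct $J$ and $v_\tau$ for $\alpha$ and the given pages, and
  then to push everything forward by this diffeomorphism.

  \medskip\noindent{\em The complex structure.}
  Since $R$ is transverse to the pages, $\pi_F:V\to F$ is an isomorphism
  over $Z\setminus B$, and it preserves $d\alpha$. Define $J$ there by
  \begin{equation}\label{eq:J}
    J\,\pi_FX=\pi_F\,jX,\qquad X\in V.
  \end{equation}
  It is compatible because $d\alpha|_V>0$. To extend it over $B$,
  consider the smooth complex valued 1--form
  \[
    \kappa=dz-iz\,dt
  \]
  on $U$. By (\ref{eq:reeb}) its kernel is spanned by $R$. So
  $\kappa\circ\pi_F=\kappa$, and $\kappa:F\to\C$ trivializes $F$ over all
  of $U$. From $\kappa(\del_s)=-z$ and $\kappa(\del_t)=-iz$ we get
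  $\kappa\circ j=i\kappa$ on $V$. In this trivialization $J$ is thus
  multiplication by $i$, and so it extends smoothly over $B$. The
  extension is compatible, since $\kappa=dz$ and $d\alpha=2\,dx\wedge dy$
  along $B$.

  \medskip\noindent{\em The maps.}
  Let $\dot\Sigma=P_0$, let $v_\tau:\dot\Sigma\to P_\tau$ be the
  restriction of the time--$\tau$ flow of $W$, and put
  $j_\tau=v_\tau^\ast j$. These depend smoothly on $\tau\in\R$, and
  $v_{\tau+2\pi}=v_\tau\circ v_{2\pi}$, where the monodromy $v_{2\pi}$ is
  biholomorphic from $j_{\tau+2\pi}$ to $j_\tau$. So they form an
  $S^1$--family. Equation (\ref{eq:CR}) for $v_\tau$ is the definition
  (\ref{eq:J}) of $J$, and (\ref{eq:pages}) gives
  \[
    v_\tau^\ast\alpha\circ j_\tau=v_\tau^\ast(-da\circ j\circ j)
    =d(a\circ v_\tau).
  \]
  Hence $v_\tau$ is $\HH$--holomorphic and $(a\circ v_\tau,v_\tau)$ is
  $J$--holomorphic. On each of the $n$ ends we have $a\to+\infty$ and
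  $v_\tau^\ast\alpha=f(s)\,dt$ with $f\to1$. The punctures are therefore
  positive, and by Stokes' theorem the Hofer energy is $n$.

  \medskip\noindent{\em The maps are nicely embedded.}
  On each end $(s,t)$ are conformal coordinates, in which
  \begin{equation}\label{eq:end}
    v_\tau(s,t)=(t,\ e^{-s}e^{i\tau}).
  \end{equation}
  The ends converge to the distinct components of $B$, which are simple
  orbits of period $1$. Thus $v_\tau$ extends to an embedding of the
  radial compactification onto $P_\tau\cup B$, smooth in the boundary
  coordinate $e^{-s}$.

  Using (\ref{eq:reeb}) and the flat connection of the coordinates
  $(t,z)$, the asymptotic operator in the trivialization $\kappa$ is
  \[
    A_\infty\eta=-i(\dot\eta-i\eta)=-i\dot\eta-\eta .
  \]
  Its eigenvalues are $2\pi m-1$ for $m\in\Z$, with eigenvectors
  $c\,e^{2\pi imt}$. The largest negative one is $\lambda=-1$, whose
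  eigenvectors are the constants. As $1<2\pi$, formula (\ref{eq:end})
  shows that the transverse approach is maximal.

  Finally, the linearized flow along each component of $B$ is
  $t\mapsto e^{it}$, $0\le t\le1$, which has $\mu_{CZ}=1$. The
  isomorphism $\pi_F\,dv_\tau:T\dot\Sigma\to v_\tau^\ast F$ takes the
  outward field $\del_s$ to the section $-e^{-s}e^{i\tau}$, which has
  winding number zero. The Poincar\'e--Hopf theorem gives
  $c_1(v_\tau^\ast F)=\chi(\dot\Sigma)=2-2g-n$, and (\ref{eq:index})
  becomes
  \[
    \operatorname{ind}(v_\tau)=\big(\chi(\dot\Sigma)+n\big)+2g-1=1 .
    \qedhere
  \]
\end{proof}

The lifted curves have index $2-2g$ as $J$--holomorphic curves. For
$g>0$ they cannot exist for generic $J$, which is why the deformation
argument of \cite{wendl_ob} is limited to planar pages. There is no
conflict with the theorem, since the complex structure (\ref{eq:J}) is
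not generic.

\end{document}
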